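\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bQ}{\bar Q_N}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\LimitN}{\overset{N\to\infty}{\longrightarrow}}

\title{Exact and Uniform Tail Asymptotics for the Brownian Fork-Join Queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tail of $\max_{i\le N}\sup_{s>0}(W_i(s)+W_A(s)-\beta s)$, the largest backlog in a Brownian fork-join queue with $N$ servers, with a relative error that vanishes as $N\to\infty$ uniformly over all levels. At the level $(\frac{\sigma^2}{2\beta}+a)\log N$, Schol, Vlasiou and Zwart found exact asymptotics for $a$ at or above a critical value $a^\star$, and the order of magnitude for $0<a<a^\star$. We prove that a limiting constant exists in the latter regime and identify it. We also show that, given an exceedance, the number of long queues has a Sibuya limit law. The uniform result resolves the transition at $a^\star$ into a Gaussian window. It also reveals a second transition, at distance $(\log N)^{2/3}$ from the typical backlog, which is governed by an explicit Airy integral.
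\end{abstract}
Keywords: Brownian queues; fork-join queues; exact asymptotics; Pickands constants; Airy function

\section{Introduction}
In a fork-join queue each job is split over $N$ servers and is finished only when all its parts are. The performance of an assembly system or supply chain of this kind is therefore set by its longest queue. In the Brownian model of \cite{MSJVZ,SVZ}, the steady-state backlog at server $i$ and the largest backlog are
\[
Q_i=\sup_{s>0}\big(W_i(s)+W_A(s)-\beta s\big),\qquad \bQ=\max_{i\le N}Q_i .
\]
Here $\beta>0$, and $W_A,W_1,W_2,\dots$ are independent driftless Brownian motions. The service fluctuations $W_i$ have standard deviation $\sigma>0$. The arrival fluctuations $W_A$, which all queues share, have standard deviation $\sigma_A>0$.

Meijer, Schol, van Jaarsveld, Vlasiou and Zwart \cite{MSJVZ} proved that, with $X$ standard normal,
\begin{equation}\label{eq:clt}
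\frac{\bQ-\frac{\sigma^2}{2\beta}\log N}{\sqrt{\log N}}\overset{d}{\longrightarrow}\frac{\sigma\sigma_A}{\sqrt2\,\beta}X .
\end{equation}
Schol, Vlasiou and Zwart \cite{SVZ} then studied the probability that $\bQ$ exceeds $f_N(a)=(\frac{\sigma^2}{2\beta}+a)\log N$ for fixed $a>0$. They found a transition at $a^\star=\frac{\sigma_A^2}{\beta}+\frac{\sigma_A^4}{2\beta\sigma^2}$. The ratio of this probability to the union bound tends to $1$ for $a>a^\star$ and to $1/2$ for $a=a^\star$. For $0<a<a^\star$, where the dependence between the queues matters most, they determined the probability up to a bounded factor and left the exact asymptotics open.

We settle this case, and we remove the restriction to fixed $a$. Theorem \ref{thm:exact} gives the missing constant. Theorem \ref{thm:uniform} gives a function $\Psi_N$ such that $\PP(\bQ>y)/\Psi_N(y)\to1$ uniformly in $y>0$. It covers the central limit range, moderate deviations, the three regimes of \cite{SVZ}, and all transitions between them.

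The limit \eqref{eq:clt} has been extended to other Gaussian processes by Ji and Peng \cite{JP1,JP2} and to $GI/GI/1$ queues in \cite{SVZ2}. Joint tails of two Brownian queues are treated in \cite{DJR}. To our knowledge, \cite{SVZ} contains the sharpest tail estimates for large $N$ so far. From that paper we take the division of the drift between the arrival and service processes, and a memorylessness inequality.

Our proofs also borrow from other areas. We split the arrival path at its maximum by Williams' decomposition \cite{Wil,RP}, a device that Rhodes and Vargas \cite{RV} used for tail constants of Gaussian multiplicative chaos. The local analysis follows the method of Pickands and Piterbarg \cite{Pit}. The Airy formula rests on the theory of Brownian motion with parabolic drift \cite{DS,Gro,GLT}; related integrals of $\Ai^{-2}$ occur in \cite{JLM}.

Section \ref{sec:main} states the results and explains the mechanism in each regime. Section \ref{sec:lemmas} collects the lemmas. Section \ref{sec:proofs} proves the two theorems, one range of levels at a time, and Section \ref{sec:airy} proves the Airy formula.

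\section{Main results}\label{sec:main}
Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\bPhi=1-\Phi$. We write
\[
L=\log N,\qquad b=\sqrt{2L},\qquad \rho=\sigma_A^2/\sigma^2 ,
\]
and we parametrize a level $y>0$ by the number $\alpha>-1/\rho$ for which
\begin{equation}\label{eq:alpha}
y=\frac{\sigma^2}{2\beta}(1+\rho\alpha)^2L .
\end{equation}
With it we associate
\begin{equation}\label{eq:uvw}
\lambda=\frac{\rho\alpha}{1+\rho\alpha},\qquad u=\alpha\sqrt{2\rho L},\qquad v=\alpha(4\rho^2L)^{1/3},\qquad w=(1-\alpha)\sqrt{\frac{2\rho L}{1+\rho}} .
\end{equation}
For $y=f_N(a)$ we have $\alpha=(\sigma\sqrt{2a\beta+\sigma^2}-\sigma^2)/\sigma_A^2$. Thus $0<a<a^\star$ corresponds to $0<\alpha<1$, and in this range $\lambda$ and $\rho\alpha^2$ are the quantities $\lambda(a)$ and $\gamma(a)$ of \cite{SVZ}. Since $Q_1$ is exponential, the union bound equals
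\begin{equation}\label{eq:union}
N\PP(Q_1>y)=Ne^{-2\beta y/(\sigma^2+\sigma_A^2)}=N^{-\rho\alpha^2}e^{w^2/2}.
\end{equation}

Two special functions appear in the results, and both come from one functional. For a two-sided standard Brownian motion $B$ and a continuous function $r:\RR\to[0,\infty)$, put
\[
Z(r)=\EE\sup_{t\in\RR}e^{B(t)-|t|/2-r(t)} .
\]
Let $\mathbf W$ be a two-sided standard Brownian motion in $\RR^3$ and let $\mathbf e$ be a unit vector. For $\alpha,v>0$ define
\begin{equation}\label{eq:HA}
R_\alpha(t)=\Big\|\sqrt\rho\,\mathbf W(t)+\frac{\rho\alpha t}{2}\mathbf e\Big\|,\qquad
H(\alpha)=\EE\big[Z(R_\alpha)^\alpha\big],\qquad
\cA(v)=Z\Big(t\mapsto\frac{t^2}{4v^3}\Big).
\end{equation}
In $H(\alpha)$, the inner expectation $Z$ is over $B$ with the path $R_\alpha$ fixed, and the outer one is over $\mathbf W$.

\begin{theorem}\label{thm:exact}
Let $0<a<a^\star$, and let $\alpha$ and $\lambda$ correspond to $y=f_N(a)$. Then
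\begin{equation}\label{eq:exact}
N^{\rho\alpha^2}(\log N)^{\alpha/2}\,\PP\big(\bQ>f_N(a)\big)\LimitN\frac{\sqrt\lambda\,\Gamma(1-\alpha)H(\alpha)}{(4\pi)^{\alpha/2}} .
\end{equation}
Moreover, the number $\mathcal N$ of indices $i\le N$ with $Q_i>f_N(a)$ satisfies
\begin{equation}\label{eq:sibuya}
\PP(\mathcal N=k\mid\mathcal N\ge1)\LimitN\frac{\alpha\,\Gamma(k-\alpha)}{k!\,\Gamma(1-\alpha)},\qquad k=1,2,\dots .
\end{equation}
\end{theorem}

The limit in \eqref{eq:sibuya} is the Sibuya distribution \cite{Sib}. In particular, an exceedance involves a single queue with limiting probability $\alpha$. The next theorem allows arbitrary levels.

\begin{theorem}\label{thm:uniform}
With the notation \eqref{eq:alpha} and \eqref{eq:uvw}, let
\[
\Psi_N(y)=\begin{cases}
\bPhi(u)&\text{if }\alpha\le0,\\[1mm]
\displaystyle\bPhi(u)\,\cA(v)\,\frac{\Gamma(1-\alpha)H(\alpha)}{\sqrt{1+\rho\alpha}\,(4\pi L)^{\alpha/2}}\,\frac{w\bPhi(w)}{\phi(w)}&\text{if }0<\alpha<1,\\[4mm]
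N\PP(Q_1>y)\,\bPhi(w)&\text{if }\alpha\ge1 .
\end{cases}
\]
Then
\[
\sup_{y>0}\bigg|\frac{\PP(\bQ>y)}{\Psi_N(y)}-1\bigg|\LimitN0 .
\]
\end{theorem}

The functions $H$ and $\cA$ have the following properties.

\begin{proposition}\label{prop:H}
The function $H$ is continuous and nondecreasing on $(0,1]$, with $H(0+)=1$ and $H(1)=1+\sigma^2/\sigma_A^2$.
\end{proposition}

\begin{proposition}\label{prop:A}
The function $\cA$ is continuous, $\cA(0+)=1$, and $\cA(v)\sim\sqrt\pi\,v^{3/2}$ as $v\to\infty$. For all $v>0$,
\begin{equation}\label{eq:airy}
\cA(v)=\frac{e^{v^3/12}}{2\pi}\int_{-\infty}^\infty\frac{e^{-iv\omega}}{\Ai(i\omega)^2}\,d\omega .
\end{equation}
\end{proposition}

We set $\cA(0)=1$. Inserting particular levels in Theorem \ref{thm:uniform} gives the two transitions.

\begin{corollary}\label{cor:windows}
Let $x_N\to x\in\RR$.
\begin{enumerate}
\item If $x\ge0$ and $y=\frac{\sigma^2}{2\beta}\log N+x_N(\log N)^{2/3}$, then
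\[
\frac{\PP(\bQ>y)}{\bPhi(u)}\LimitN\cA\bigg(\frac{4^{1/3}\beta x}{(\sigma^4\sigma_A^2)^{1/3}}\bigg).
\]
\item If $y=f_N(a^\star)+x_N\sqrt{\log N}$, then
\[
\frac{\PP(\bQ>y)}{N\PP(Q_1>y)}\LimitN\Phi\bigg(\frac{\sqrt2\,\beta\sigma^2x}{\sigma_A(\sigma^2+\sigma_A^2)^{3/2}}\bigg).
\]
\end{enumerate}
\end{corollary}

Since $\cA(v)>1$ for $v>0$, the normal approximation $\bPhi(u)$ stops being accurate exactly at distance $(\log N)^{2/3}$ above the typical backlog. The constant $1/2$ of \cite{SVZ} is the case $x=0$ of the second part. The next three paragraphs give the intuition; the proofs do not rely on them.

\paragraph{Case $0<a<a^\star$.} Given the arrival path, $\mathcal N$ is nearly Poisson with a random mean $\Lambda$. This mean is proportional to the exponential of the height of the highest peak of the arrival path, once the right share of the drift is subtracted. Hence $\Lambda$ has a power tail of index $\alpha$, which produces both $\Gamma(1-\alpha)$ and the Sibuya law. The shape of the peak is $R_\alpha$ and contributes $H(\alpha)$. The time of the peak contributes $\sqrt\lambda$.

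\paragraph{Case $a$ close to $a^\star$.} The union bound is $\EE\Lambda$, whereas the true probability is about $\EE[1-e^{-\Lambda}]$. Given that one specified queue is long, $\log\Lambda$ is approximately normal with standard deviation of order $\sqrt{\log N}$. The factor $\bPhi(w)$ is the conditional probability that $\Lambda$ is small, so that no other queue is long.

\paragraph{Case $a$ close to $0$.} Here $\max_iW_i(s)$ can be replaced by a multiple of $\sqrt s$, and $W_A$ has to cross a curved boundary. For small deviations only one crossing time matters, which gives a normal tail. For larger deviations many nearly independent times compete. At $a\asymp(\log N)^{-1/3}$ the curvature and the fluctuations of $W_A$ balance, and Brownian motion minus a parabola appears.

\begin{remark}
The constant $H(\alpha)$ is of Pickands type, and we do not have a closed form for it when $0<\alpha<1$. It is given by the expectation \eqref{eq:HA} and lies between $1$ and $1+\sigma^2/\sigma_A^2$. Every other factor in $\Psi_N$ is explicit.
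\end{remark}

\section{Useful lemmas}\label{sec:lemmas}
Lemmas \ref{lem:Z} and \ref{lem:H} concern $Z$ and $H$. Lemma \ref{lem:cross} estimates the probability that one queue is long when the arrival path is fixed. Lemmas \ref{lem:parabola} and \ref{lem:cosh} treat the curved boundary needed for small $\alpha$. Throughout, $C$ denotes a finite constant that may change from line to line. For an integer $A\ge0$, let
\[
\Sigma_A(r)=\sum_{k\ge A\text{ or }k<-A}\exp\Big(-\min_{[k,k+1]}r\Big),\qquad\Sigma(r)=\Sigma_0(r).
\]

\begin{lemma}\label{lem:Z}
\begin{enumerate}
\item We have $\EE\sup_{|t|\ge A}e^{B(t)-|t|/2-r(t)}\le C\Sigma_A(r)$. Consequently, if $r_n\to r$ locally uniformly and $r_n\ge\underline r\ge0$ with $\Sigma(\underline r)<\infty$, then $Z(r_n)\to Z(r)$.
\item For $0<\alpha_0\le1$ there is a nonnegative continuous process $\underline R$ such that $R_\alpha\ge\underline R$ for all $\alpha\ge\alpha_0$ and $\EE\Sigma(\underline R)\le C\alpha_0^{-2}$. Here $C$ depends only on $\rho$.
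\end{enumerate}
\end{lemma}
\begin{proof}
By independence of increments and $\EE e^{B(k)-|k|/2}=1$, the expectation $\EE\sup_{[k,k+1]}e^{B(t)-|t|/2}$ is the same finite number for every integer $k$. Summing over $k$ proves the first part.

For the second part, let $\underline R(t)$ be the positive part of $\sgn(t)\sqrt\rho\,\langle\mathbf W(t),\mathbf e\rangle+\rho\alpha_0|t|/2$. Using $e^{-x^+}\le e^{-\alpha_0x/2}$, we get for $k\ge0$
\[
\EE\exp\Big(-\min_{[k,k+1]}\underline R\Big)\le Ce^{\rho\alpha_0^2k/8-\rho\alpha_0^2k/4}=Ce^{-\rho\alpha_0^2k/8}.
\]
Negative $k$ are symmetric, and the bound follows by summation.
\end{proof}

The next lemma is Proposition \ref{prop:H} apart from the value of $H(1)$, which we find in Section \ref{sec:critical}. The inequality \eqref{eq:PL} in its proof is in the spirit of Vitale's bound for the Wills functional \cite{Vit}.

\begin{lemma}\label{lem:H}
The function $H$ is finite, continuous and nondecreasing on $(0,1]$, and $H(0+)=1$.
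\end{lemma}
\begin{proof}
Since $R_\alpha(0)=0$, we have $1\le Z(R_\alpha)^\alpha\le Z(R_\alpha)\le C\Sigma(\underline R)$ for $\alpha_0\le\alpha\le1$. Finiteness and continuity follow from Lemma \ref{lem:Z} and dominated convergence. Jensen's inequality gives $1\le H(\alpha)\le(C\alpha^{-2})^\alpha$, so $H(0+)=1$.

For monotonicity, fix $\theta\in(0,1)$ and a finite set $T\subset\RR$. Represent $(B(t))_{t\in T}$ as $(\langle\xi,k_t\rangle)_{t\in T}$, where $\xi$ is standard normal in $\RR^n$ and $\|k_t\|^2=|t|$. Put
\[
f_\theta(x)=(2\pi)^{-n/2}\max_{t\in T}e^{-\|x-\theta k_t\|^2/2-\theta r(t)},\qquad\text{so that}\qquad\int f_\theta=\EE\max_{t\in T}e^{\theta B(t)-\theta^2|t|/2-\theta r(t)} ,
\]
and define $f_0$ and $f_1$ in the same way. Convexity of $\|\cdot\|^2$ gives $f_\theta(\theta x+(1-\theta)x')\ge f_1(x)^\theta f_0(x')^{1-\theta}$ for all $x,x'$. By the Pr\'ekopa--Leindler inequality \cite{Gar}, this implies $\int f_\theta\ge(\int f_1)^\theta(\int f_0)^{1-\theta}$, and $\int f_0=1$. Letting $T$ increase to a dense set and rescaling time, we obtain
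\begin{equation}\label{eq:PL}
Z(r)^\theta\le Z\big(\theta\,r(\cdot/\theta^2)\big).
\end{equation}
If $\alpha<\alpha'$ and $\theta=\alpha/\alpha'$, then $\theta R_\alpha(\cdot/\theta^2)$ has the law of $R_{\alpha'}$. Applying \eqref{eq:PL} to $r=R_\alpha$, raising it to the power $\alpha'$ and taking expectations gives $H(\alpha)\le H(\alpha')$.
\end{proof}

Let $D(t)=B(t)-t/2$ for $t\ge0$. For $h\in\RR$, $g>0$ and a continuous function $r\ge0$, define
\[
q(h,g,r)=\PP\big(D(t)>h+r(t-g)\text{ for some }t\ge0\big).
\]

\begin{lemma}[Crossing near a peak]\label{lem:cross}
\begin{enumerate}
\item For $h>0$ we have $q(h,g,r)\le Ch^{-1/2}e^{-h}\Sigma(r)$, with an absolute constant $C$.
\item Let $g_n\to\infty$ and $h_n/g_n\to1/2$, and let $r_n\to r$ as in Lemma \ref{lem:Z}. With $\zeta_n=(h_n-g_n/2)/\sqrt{g_n}$,
\[
\sqrt{g_n}\,e^{h_n}q(h_n,g_n,r_n)-\phi(\zeta_n)Z(r)\longrightarrow0 .
\]
\end{enumerate}
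\end{lemma}
\begin{proof}
For $z,t>0$ we have $(z+t/2)/\sqrt t\ge\sqrt{2z}$, so $\PP(D(t)>z)\le z^{-1/2}e^{-z}$. Let $D'$ be an independent copy of $D$ and let $M=\sup_{[0,1]}D'$. Then for all $t\ge0$,
\[
\PP\Big(\sup_{[t,t+1]}D>z\Big)\le\PP(M>z/2)+(z/2)^{-1/2}e^{-z}\,\EE e^M\le Cz^{-1/2}e^{-z}.
\]
Apply this on each interval $[g+k,g+k+1]\cap[0,\infty)$ with $z=h+\min_{[k,k+1]}r$. It follows that a crossing at a time with $|t-g|\ge A$ has probability at most $Ch^{-1/2}e^{-h}\Sigma_A(r)$. The case $A=0$ is the first part.

For the second part, fix $A$ and put $g'=g_n-A$. A crossing with $|t-g_n|\le A$ has probability $\PP(D(g')>h_n-M_n)$, where $M_n=\sup_{0\le t\le2A}(D'(t)-r_n(t-A))$. The density of $D(t)$ at $z$ is $t^{-1/2}e^{-z}\phi((z-t/2)/\sqrt t)$, and therefore
\[
\sqrt{g'}\,e^{h_n}\PP\big(D(g')>h_n-M_n\big)=\EE\bigg[e^{M_n}\int_0^\infty e^{-x}\phi\Big(\frac{h_n-M_n+x-g'/2}{\sqrt{g'}}\Big)dx\bigg].
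\]
The argument of $\phi$ is $\zeta_n(1+o(1))+o(1)$, and the functions $\phi'(x)$ and $x\phi'(x)$ are bounded. By dominated convergence, the right side equals $\phi(\zeta_n)\EE e^{M_\infty}+o(1)$, where $M_\infty$ is defined with $r$ in place of $r_n$.

Now change the measure with the density $e^{D'(A)}$. This gives $D'$ drift $+1/2$ on $[0,A]$, so $D'(A+t)-D'(A)$ gets the law of $B(t)-|t|/2$ on $[-A,A]$. Hence $\EE e^{M_\infty}=\EE\sup_{|t|\le A}e^{B(t)-|t|/2-r(t)}$, which increases to $Z(r)$ as $A\to\infty$. The remaining times contribute at most $C\Sigma_A(\underline r)$ after normalization, and this tends to $0$ as $A\to\infty$.
\end{proof}

For $\kappa>0$, let $J_\kappa=\sup_{t\in\RR}(B(t)-|t|/2-\kappa t^2)$ and $\cP(\kappa)=\EE e^{J_\kappa}$. Thus $\cA(v)=\cP(1/(4v^3))$, and the next lemma contains the first sentence of Proposition \ref{prop:A}.

\begin{lemma}\label{lem:parabola}
With $\eta=\min(1,\sqrt\kappa)$, we have
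\begin{equation}\label{eq:Jtail}
\PP(J_\kappa>z)\le5e^{-(1+2\eta)z},\qquad z\ge0.
\end{equation}
The function $\cP$ is continuous, $\cP(\kappa)\to1$ as $\kappa\to\infty$, and $\cP(\kappa)\sim\frac12\sqrt{\pi/\kappa}$ as $\kappa\to0$. In particular, $\cP(\kappa)\ge1/(C\eta)$, and $\cP(\kappa')/\cP(\kappa)\to1$ uniformly in $\kappa$ as $\kappa'/\kappa\to1$.
\end{lemma}
\begin{proof}
Since $\kappa t^2\ge\eta|t|-1/4$, the variable $J_\kappa-1/4$ is at most the maximum of two exponential variables with rate $1+2\eta$. This gives \eqref{eq:Jtail}. Continuity and the limit at infinity follow by dominated convergence.

Let $\tau$ be the first time at which $D(t)-\kappa t^2=z$, and let $\tilde\PP$ be the measure under which $D$ has drift $+1/2$. Then $e^z\PP(\tau<\infty)=\tilde\EE[e^{-\kappa\tau^2};\tau<\infty]$. Take $z=x/\sqrt\kappa$ with $x>0$, and let $\kappa\to0$. Under $\tilde\PP$, the process $\sqrt\kappa\,D(t/\sqrt\kappa)-\sqrt\kappa\,t^2$ converges to $t/2$ locally uniformly, so $\sqrt\kappa\,\tau\to2x$. Hence $e^z\PP(\tau<\infty)\to e^{-4x^2}$. The two sides of $B$ are independent, so $e^z\PP(J_\kappa>z)\to2e^{-4x^2}$. By \eqref{eq:Jtail} and dominated convergence,
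\[
\sqrt\kappa\,\cP(\kappa)=\sqrt\kappa+\int_0^\infty e^{x/\sqrt\kappa}\,\PP(J_\kappa>x/\sqrt\kappa)\,dx\longrightarrow\int_0^\infty2e^{-4x^2}dx=\frac{\sqrt\pi}{2}.
\]
The last two assertions follow from continuity and the two limits.
\end{proof}

Let $U$ be a stationary centered Gaussian process with covariance $e^{-|s-s'|/2}$. For $c>d>0$, put
\[
\Pi(c,d)=\PP\big(\sqrt\rho\,U(s)+d\ge c\cosh(s/2)\text{ for some }s\in\RR\big).
\]
We use two elementary inequalities. The first comes from integrating $\phi(x)\le(2\pi)^{-1/2}e^{\theta^2/2-\theta x}$, and the second from a shift of the integration variable:
\begin{equation}\label{eq:gauss}
\bPhi(z)\le\frac{e^{\theta^2/2-\theta z}}{\theta\sqrt{2\pi}}\quad(\theta>0,\ z\in\RR),\qquad\qquad\bPhi(\theta-z)\ge\bPhi(\theta)e^{\theta z-z^2/2}\quad(\theta,z\ge0).
\end{equation}

\begin{lemma}[Crossing a curved boundary]\label{lem:cosh}
Suppose that $\theta=(c-d)/\sqrt\rho\to\infty$ and $\theta/d\to0$. Then $\Pi(c,d)\sim\bPhi(\theta)\cP(\kappa)$, where $\kappa=d/(8\sqrt\rho\,\theta^3)$.
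\end{lemma}
\begin{proof}
By the Markov property and reversibility of $U$, we can write $U(s)=e^{-|s|/2}(\xi+B(x))$. Here $x=\sgn(s)(e^{|s|}-1)$, and $\xi$ is standard normal and independent of $B$. After multiplication by $e^{|s|/2}/\sqrt\rho$, the crossing condition reads
\[
\xi+B(x)\ge\theta\Big(1+\frac{|x|}{2}\Big)+\frac{d}{\sqrt\rho}\psi(x),\qquad\psi(x)=1+\frac{|x|}{2}-\sqrt{1+|x|}.
\]
Substituting $x=t/\theta^2$ and integrating over $\xi$ gives
\[
\Pi(c,d)=\EE\,\bPhi(\theta-J/\theta),\qquad J\overset{d}{=}\sup_{t\in\RR}\Big(B(t)-\frac{|t|}{2}-8\kappa\theta^4\psi(t/\theta^2)\Big).
\]
The function $\psi$ is convex, $\psi(x)\le x^2/8$, and $\psi(x)\sim x^2/8$ as $x\to0$. Note also that $\kappa\theta^2\to\infty$. Fix $\varepsilon\in(0,1)$.

\emph{Upper bound.} By \eqref{eq:gauss}, $\Pi(c,d)\le(1+o(1))\bPhi(\theta)\EE e^J$. Choose $\delta>0$ such that $\psi(x)\ge(1-\varepsilon)x^2/8$ for $|x|\le\delta$. For $|t|\le\delta\theta^2$, the term $8\kappa\theta^4\psi(t/\theta^2)$ is at least $(1-\varepsilon)\kappa t^2$. For $|t|\ge\delta\theta^2$ it is, by convexity, at least $(1-\varepsilon)\delta\kappa\theta^2|t|$, which eventually exceeds $|t|$. Lemma \ref{lem:Z} then gives $\EE e^J\le\cP((1-\varepsilon)\kappa)+o(1)$.

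\emph{Lower bound.} We have $J\ge J_\kappa\ge0$, so \eqref{eq:gauss} gives $\Pi(c,d)\ge\bPhi(\theta)e^{-\varepsilon^2/2}\EE[e^{J_\kappa};J_\kappa\le\varepsilon\theta]$. By Lemma \ref{lem:parabola} and $\eta\theta\to\infty$,
\[
\EE[e^{J_\kappa};J_\kappa>\varepsilon\theta]\le C\eta^{-1}e^{-2\varepsilon\eta\theta}=o(\cP(\kappa)).
\]
Finally, let $\varepsilon\to0$ in both bounds, using $\cP\ge1$ and the last assertion of Lemma \ref{lem:parabola}.
\end{proof}

\section{Proofs of the exact asymptotics}\label{sec:proofs}
To prove Theorem \ref{thm:uniform}, it suffices to show that $\PP(\bQ>y_N)\sim\Psi_N(y_N)$ along every subsequence of $N$ and of levels $y_N$ for which $\alpha$, $u$ and $w$ converge in $[-\infty,\infty]$. We suppress the dependence of the level and of these parameters on $N$, and mark their limits by the subscript $\infty$. One of the following cases occurs:
\begin{center}
\begin{tabular}{lll}
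(a) $0<\alpha_\infty<1$;&(b) $\alpha_\infty=1$ and $w_\infty=\infty$;&(c) $w_\infty\in\RR$;\\
(d) $w_\infty=-\infty$;&(e) $\alpha_\infty=0$ and $u_\infty=\infty$;&(f) $u_\infty<\infty$.
\end{tabular}
\end{center}
In cases (a) and (b), all of $u,v,w$ tend to infinity. Then $w\bPhi(w)/\phi(w)\to1$, and Lemma \ref{lem:parabola} gives $\bPhi(u)\cA(v)\sim\sqrt{\rho\alpha}\,N^{-\rho\alpha^2}$. Hence
\begin{equation}\label{eq:Psiab}
\Psi_N(y)\sim\sqrt\lambda\,\Gamma(1-\alpha)H(\alpha)(4\pi L)^{-\alpha/2}N^{-\rho\alpha^2}\qquad\text{in cases (a) and (b).}
\end{equation}

By Brownian scaling, we may assume that
\begin{equation}\label{eq:scaled}
\{Q_i>y\}=\Big\{\sup_{t\ge0}\big(D_i(t)+Y(t)\big)>(1+\rho\alpha)L\Big\},\qquad D_i(t)=B_i(t)-\frac t2,\quad Y(t)=\sqrt\rho\,W(t)-\frac{\rho\alpha t}{2},
\end{equation}
where $W,B_1,B_2,\dots$ are independent standard Brownian motions. This is the division of the drift in \cite{SVZ}. Let $p=\PP(Q_1>y\mid Y)$. The queues are independent given $Y$, so $\PP(\bQ>y)=\EE[1-(1-p)^N]$.

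For $\alpha>0$ we use Williams' decomposition, combined with time reversal of the path before the maximum (\cite{Wil}; \cite[Corollaries 1 and 2]{RP}). It states the following. Let $S$ be exponential with rate $\alpha$ and independent of $R_\alpha$, and let $g(s)=\sup\{t\ge0:R_\alpha(-t)=s\}$. Then
\begin{equation}\label{eq:williams}
\big(Y(t)\big)_{t\ge0}\overset d=\big(S-R_\alpha(t-g(S))\big)_{t\ge0}.
\end{equation}
We identify the two sides, so that $S=\sup_tY(t)$. For $z\in\RR$, put
\[
s=\rho\alpha L+\log b-z,\qquad h=L-\log b+z,\qquad q_N(z)=q(h,g(s),R_\alpha),\qquad V_N(z)=Ne^zq_N(z)=be^hq_N(z),
\]
with $q_N(z)=0$ if $s\le0$. When $S=s$, we have $p=q_N(z)$. Therefore, for measurable $f\ge0$ with $f(0)=0$ and any interval $I$,
\begin{equation}\label{eq:master}
\EE\big[f(p);\ \rho\alpha L+\log b-S\in I\big]=N^{-\rho\alpha^2}b^{-\alpha}\int_I\alpha e^{\alpha z}\,\EE f(q_N(z))\,dz .
\end{equation}

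\begin{lemma}\label{lem:V}
Suppose that $\alpha_\infty\in(0,1]$, and take $\underline R$ from Lemma \ref{lem:Z} with $\alpha_0=\alpha_\infty/2$. For large $N$ and all $z\ge-L/2$, we have $V_N(z)\le C\Sigma(\underline R)$. If $z_N/b\to x\in\RR$, then
\[
V_N(z_N)\overset d\longrightarrow Z(R_{\alpha_\infty})\,\phi\Big(\frac{x}{\lambda_\infty}+\frac{G}{\alpha_\infty\sqrt\rho}\Big),
\]
where $G$ is standard normal and independent of $\mathbf W$.
\end{lemma}
\begin{proof}
The bound is the first part of Lemma \ref{lem:cross}, because $h\ge L/3$.

For the limit, let $\tilde W(t)=-\langle\mathbf W(-t),\mathbf e\rangle$, which is a standard Brownian motion. Apply the law of the iterated logarithm to the three coordinates of $\mathbf W$. Almost surely and uniformly in large $N$, it gives
\[
R_\alpha(-t)=\frac{\rho\alpha t}{2}+\sqrt\rho\,\tilde W(t)+O(\log t),\qquad t\to\infty .
\]
Take $t=g=g(s)$, which tends to infinity because $s=\rho\alpha L+O(b)$ does. The left side is then $s$. It follows first that $g\sim2L$, and then that $g=2L+O(L^{2/3})$, almost surely. Consequently $\tilde W(g)=\tilde W(2L)+o_\PP(b)$, and
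\[
\frac g2=L-\frac{z_N}{\rho\alpha}-\frac{\tilde W(2L)}{\alpha\sqrt\rho}+o_\PP(b),\qquad
\zeta_N:=\frac{h-g/2}{\sqrt g}=\frac{x}{\lambda_\infty}+\frac{\tilde W(2L)/b}{\alpha_\infty\sqrt\rho}+o_\PP(1).
\]
Almost surely, $R_\alpha\to R_{\alpha_\infty}$ locally uniformly, $h/g\to1/2$ and $b/\sqrt g\to1$. The second part of Lemma \ref{lem:cross} thus gives $V_N(z_N)-\phi(\zeta_N)Z(R_{\alpha_\infty})\to0$ almost surely.

It remains to see that the standard normal variable $\tilde W(2L)/b$ is asymptotically independent of $Z(R_{\alpha_\infty})$. For fixed $A$, it differs by $o_\PP(1)$ from $(\tilde W(2L)-\tilde W(A))/b$, which is independent of $(\mathbf W(t))_{|t|\le A}$. As $A\to\infty$, functions of this restriction approximate $Z(R_{\alpha_\infty})$ in probability.
\end{proof}

\subsection{The case $0<a<a^\star$}
We treat case (a). Fix $\theta\in(0,1]$ and apply \eqref{eq:master} with $I=\RR$ and $f(p)=1-(1-\theta p)^N$. By Lemma \ref{lem:V} with $x=0$, for each fixed $z$,
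\[
\EE f(q_N(z))\longrightarrow\EE\big[1-\exp(-\theta e^{-z}V)\big],\qquad V=Z(R_{\alpha_\infty})\,\phi\Big(\frac{G}{\alpha_\infty\sqrt\rho}\Big).
\]
The same lemma gives $\EE f(q_N(z))\le\min(1,Ce^{-z})$ for all $z$. Since $0<\alpha_\infty<1$, dominated convergence applies to the integral in \eqref{eq:master}. For $0<\alpha<1$ and $x>0$ we have
\[
\int_\RR\alpha e^{\alpha z}\big(1-e^{-xe^{-z}}\big)dz=\Gamma(1-\alpha)x^\alpha,\qquad
\EE\Big[\phi\Big(\frac{G}{\alpha\sqrt\rho}\Big)^{\alpha}\Big]=(2\pi)^{-\alpha/2}\Big(1+\frac1{\rho\alpha}\Big)^{-1/2}=(2\pi)^{-\alpha/2}\sqrt\lambda .
\]
Together with $2\pi b^2=4\pi L$ and the continuity of $H$, this yields
\begin{equation}\label{eq:thinned}
\EE\big[1-(1-\theta p)^N\big]\sim\theta^\alpha\sqrt\lambda\,\Gamma(1-\alpha)H(\alpha)(4\pi L)^{-\alpha/2}N^{-\rho\alpha^2}.
\end{equation}
Taking $\theta=1$ proves case (a), by \eqref{eq:Psiab}, and also \eqref{eq:exact}.

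For $y=f_N(a)$, the left side of \eqref{eq:thinned} equals $\EE[1-(1-\theta)^{\mathcal N}]$. Hence $\EE[(1-\theta)^{\mathcal N}\mid\mathcal N\ge1]\to1-\theta^\alpha$. Expanding the limit in powers of $1-\theta$ and using the continuity theorem for generating functions gives \eqref{eq:sibuya}. This proves Theorem \ref{thm:exact}.

\subsection{The case $a$ close to or above $a^\star$}\label{sec:critical}
Suppose first that $\alpha_\infty=1$. Let $\lambda_1=\rho/(1+\rho)$, so that $w=(1-\alpha)b\sqrt{\lambda_1}$, and put
\[
F_N(z)=e^z\,\EE\big[1-(1-q_N(z))^N\big].
\]
By Lemma \ref{lem:V}, $F_N(z)\le\EE V_N(z)\le C$ for $z\ge-L/2$. If $z_N/(b\sqrt{\lambda_1})\to t\in\RR$, the same lemma and the integrability of $\Sigma(\underline R)$ give
\begin{equation}\label{eq:meanV}
\EE V_N(z_N)\longrightarrow H(1)\,\EE\,\phi\Big(\frac{t}{\sqrt{\lambda_1}}+\frac G{\sqrt\rho}\Big)=\sqrt{\lambda_1}\,H(1)\phi(t).
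\end{equation}
If moreover $z_N\to\infty$, then $F_N(z_N)$ has the same limit, because
\[
0\le\EE V_N(z_N)-F_N(z_N)\le\EE\min\big(V_N(z_N),e^{-z_N}V_N(z_N)^2\big)\longrightarrow0 .
\]
If instead $z_N\to-\infty$, then $F_N(z_N)\le e^{z_N}\to0$.

\paragraph{Case (b).} By \eqref{eq:master},
\[
N^{\rho\alpha^2}b^\alpha\,\PP(\bQ>y)=\int_\RR\alpha e^{-(1-\alpha)z}F_N(z)\,dz .
\]
The range $z<0$ contributes at most $1$. In the range $z>0$, substitute $z=x/(1-\alpha)$. For fixed $x>0$ we then have $z\to\infty$ and $z/b\to0$. By dominated convergence, the integral is asymptotic to $\sqrt{\lambda_1}H(1)\phi(0)/(1-\alpha)$. Since $\Gamma(1-\alpha)\sim1/(1-\alpha)$, this agrees with \eqref{eq:Psiab}.

\paragraph{Case (c).} Now $\alpha=1+O(1/b)$, so $b^{1-\alpha}\to1$. For $A>0$, let $E_A=\{|\rho\alpha L+\log b-S|\le Ab\sqrt{\lambda_1}\}$. Use \eqref{eq:master} with $f(p)=Np$ and with $f(p)=1-(1-p)^N$, and substitute $z=b\sqrt{\lambda_1}\,t$. By \eqref{eq:meanV} and bounded convergence,
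\begin{align}
N^{\rho\alpha^2}N\PP(Q_1>y,E_A)&\longrightarrow\lambda_1H(1)\int_{-A}^Ae^{-w_\infty t}\phi(t)\,dt,\label{eq:win1}\\
N^{\rho\alpha^2}\PP(\bQ>y,E_A)&\longrightarrow\lambda_1H(1)\int_0^Ae^{-w_\infty t}\phi(t)\,dt.\label{eq:win2}
\end{align}

To remove $E_A$, we show that $(S-\rho\alpha L)/b$ is tight conditionally on $Q_1>y$. Let $\tau$ be the time at which $D_1+Y$ reaches $(1+\rho\alpha)L$, and let $\nu=(1+\rho\alpha)/(1+\rho)$. The martingale $e^{\nu(D_1+Y)}$ takes a deterministic value at $\tau$. Conditioning on $\tau<\infty$ is therefore, up to time $\tau$, the same as changing the measure with this martingale. Under the new measure, $D_1+Y$ has drift $(1+\rho\alpha)/2$, so $\tau$ has mean $2L$ and variance $O(L)$. The process $Y$ has drift $\rho\nu-\rho\alpha/2=\rho/2+O(1/b)$. Hence
\[
\sup_{t\le\tau}Y(t)=\rho L+O_\PP(b)=\rho\alpha L+O_\PP(b).
\]
By the strong Markov property, the supremum of $Y$ after $\tau$ exceeds $Y(\tau)$ by an exponential variable with rate $\alpha$. This proves tightness.

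By tightness and \eqref{eq:union},
\[
\lim_{A\to\infty}\limsup_{N\to\infty}N^{\rho\alpha^2}N\PP(Q_1>y,E_A^c)=0 .
\]
By the union bound, the same holds for $N^{\rho\alpha^2}\PP(\bQ>y,E_A^c)$. We may thus let $A\to\infty$ in \eqref{eq:win1} and \eqref{eq:win2}. In view of \eqref{eq:union}, the first limit becomes $e^{w_\infty^2/2}=\lambda_1H(1)e^{w_\infty^2/2}$. So $H(1)=1/\lambda_1$, which completes the proof of Proposition \ref{prop:H}. The second limit then gives
\begin{equation}\label{eq:window}
\PP(\bQ>y)\sim N^{-\rho\alpha^2}e^{w^2/2}\,\bPhi(w)=N\PP(Q_1>y)\,\bPhi(w).
\end{equation}
For $\alpha\ge1$, the right side is $\Psi_N(y)$. For $\alpha<1$ we have
\[
\Psi_N(y)\sim\sqrt{\lambda_1}\,N^{-\rho\alpha^2}\frac{H(1)}{(1-\alpha)\sqrt{2\pi}\,b}\,\frac{w\bPhi(w)}{\phi(w)}=N^{-\rho\alpha^2}e^{w^2/2}\,\bPhi(w).
\]
This settles case (c).

\paragraph{Case (d).} For $y'<y$ we use the inequality $\PP(\bQ>y)\ge\PP(\bQ>y')\PP(Q_1>y-y')$ from \cite{SVZ}. It follows from the strong Markov property at the first time that one of the $N$ processes reaches $y'$. As $Q_1$ is exponential, the ratio $\PP(\bQ>y)/(N\PP(Q_1>y))$ is therefore nondecreasing in $y$. It is also at most $1$. Comparing with the level at which $w=-A$ and using \eqref{eq:window}, we see that its lower limit is at least $\Phi(A)$ for every $A$. So the ratio tends to $1$, as does $\bPhi(w)$.

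\subsection{The case $a$ close to or below $0$}
\paragraph{Case (e).} Here $\Psi_N(y)\sim\bPhi(u)\cA(v)b^{-\alpha}$ by Lemma \ref{lem:H}. In \eqref{eq:scaled}, substitute $t=b^2e^s$ and divide by $\sqrt t$. This gives
\[
\{\bQ>y\}=\Big\{\max_{i\le N}U_i(s)+\sqrt\rho\,U(s)>c\cosh(s/2)\text{ for some }s\in\RR\Big\},\qquad c=b+\sqrt\rho\,u,
\]
where $U_1,\dots,U_N$ are independent copies of the stationary process $U$ of Lemma \ref{lem:cosh}. We compare $\max_iU_i$ with two constants. Let
\[
K=\alpha^{-1/2},\qquad d_\pm=b-\frac{\log b\mp K}{b},\qquad u_\pm=\frac{c-d_\pm}{\sqrt\rho}.
\]
Since $u=\alpha\sqrt\rho\,b\to\infty$, we have $K\to\infty$ and $K=o(\sqrt b)$. Thus $u_\pm-u\to0$ and
\begin{equation}\label{eq:upm}
u(u_\pm-u)=\alpha\log b\mp\sqrt\alpha,\qquad\frac{d_\pm}{8\sqrt\rho\,u_\pm^3}\sim\frac{1}{4v^3}.
\end{equation}
Lemmas \ref{lem:parabola} and \ref{lem:cosh} then give
\begin{equation}\label{eq:Pi}
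\Pi(c,d_\pm)\sim\bPhi(u)\cA(v)b^{-\alpha}.
\end{equation}

\emph{Lower bound.} On the event that defines $\Pi(c,d_-)$, let $s^*$ be the first crossing time. It is a function of $U$, so given $U$ the variables $U_i(s^*)$ are independent and standard normal. Hence
\[
\PP(\bQ>y)\ge\Pi(c,d_-)\big(1-\Phi(d_-)^N\big).
\]
The last factor tends to $1$, because $N\bPhi(d_-)\sim e^K/\sqrt{2\pi}\to\infty$.

\emph{Upper bound.} Let $I_k=[k/b^2,(k+1)/b^2]$ for $k\in\mathbb Z$, and put
\[
M_k=\sup_{I_k}U_1,\qquad M_k'=\sup_{I_k}U,\qquad c_k=c\min_{s\in I_k}\cosh(s/2).
\]
Suppose that queue $i$ causes a crossing at time $s$. If $U_i(s)\le d_+$, then the event that defines $\Pi(c,d_+)$ occurs. Therefore
\begin{equation}\label{eq:upper}
\PP(\bQ>y)\le\Pi(c,d_+)+\sum_{k\in\mathbb Z}N\PP\big(M_k>d_+,\ M_k+\sqrt\rho\,M_k'>c_k\big).
\end{equation}
We claim that for $0<\theta\le b$ and $z\in\RR$,
\begin{equation}\label{eq:block}
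\PP(M_k>z)=\PP(M_k'>z)\le C\theta^{-1}e^{\theta^2/2-\theta z}.
\end{equation}
For $z<0$ the right side exceeds $1$ if $C\ge1$. For $z\ge0$, stationarity and the representation of $U$ in the proof of Lemma \ref{lem:cosh} bound the left side by $\PP(\xi+\sup_{[0,2/b^2]}B>z)$. The claim now follows from \eqref{eq:gauss} and $\EE\exp(\theta\sup_{[0,2/b^2]}B)\le2e$.

With $\theta=b$, inequality \eqref{eq:block} gives $N\PP(M_k>d_++x)\le Ce^{-K-bx}$. Since $\alpha\to0$, it follows that
\[
N\,\EE\big[e^{\alpha b(M_k-d_+)};M_k>d_+\big]\le Ce^{-K}.
\]
Next, condition on $M_k$ and apply \eqref{eq:block} to $M_k'$ with $\theta=u=\alpha\sqrt\rho\,b$. The $k$th term in \eqref{eq:upper} is then at most
\[
Cu^{-1}\exp\big(u^2/2-uu_+-\alpha b(c_k-c)-K\big)\le C\bPhi(u)b^{-\alpha}e^{-K}e^{-\alpha b(c_k-c)},
\]
where we used \eqref{eq:upm}. If $I_k$ lies at distance $j/b^2$ from $0$, then $\alpha b(c_k-c)\ge\alpha j^2/(8b^2)$. So the sum in \eqref{eq:upper} is at most $C\bPhi(u)b^{-\alpha}e^{-K}b/\sqrt\alpha$. On the other hand, $\cA(v)\ge\alpha^{3/2}b/C$ by Lemma \ref{lem:parabola}. By \eqref{eq:Pi}, the ratio of the sum to $\Pi(c,d_+)$ is thus at most $C\alpha^{-2}e^{-1/\sqrt\alpha}$, which tends to $0$. This settles case (e).

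\paragraph{Case (f).} We have $u=(\sqrt{4\beta y/\sigma^2}-b)/\sqrt\rho$. By \eqref{eq:clt} and the delta method, this function of $y$, evaluated at $\bQ$, converges in distribution to a standard normal variable. Hence $\PP(\bQ>y)=\bPhi(u)+o(1)$, and $\bPhi(u)$ is bounded away from $0$. Also $\Psi_N(y)\sim\bPhi(u)$. Indeed, for those $N$ with $\alpha>0$ we have $\alpha=O(1/b)$, so $v\to0$, $L^{\alpha/2}\to1$ and $w\to\infty$. This completes the proof of Theorem \ref{thm:uniform}.

\medskip
For Corollary \ref{cor:windows}, expand \eqref{eq:alpha} at the given levels. In the first part, $v$ tends to the stated argument of $\cA$, and the last two factors in the middle line of $\Psi_N$ tend to $1$. In the second part, $-w$ tends to the stated argument of $\Phi$, and \eqref{eq:window} applies.

\section{Proof of the Airy formula}\label{sec:airy}
It remains to prove \eqref{eq:airy}. For $s\in\RR$ and $x\ge0$, let
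\[
F(s,x)=\PP\Big(\sup_{t\ge0}\big(B(t)-2st-t^2\big)\le x\Big).
\]
This function solves $F_s+\frac12F_{xx}+2sF_x=0$ with $F(s,0)=0$, and by parabolic regularity it is smooth up to $x=0$. Bounding the parabola by its tangents shows that $1-F$ decays faster than any exponential as $x\to\infty$, locally uniformly in $s$. By interior estimates, the derivatives of $F$ decay in the same way. We use Groeneboom's formula (\cite{Gro}; see \cite[Theorem 3.1(i)]{GLT})
\begin{equation}\label{eq:gro}
F_x(s,0)=e^{2s^3/3}\chi(s),\qquad\chi(s)=\frac{2^{1/3}}{2\pi}\int_{-\infty}^\infty\frac{e^{-is\omega}}{\Ai(2^{-1/3}i\omega)}\,d\omega .
\end{equation}

Let $s_0=4^{-2/3}v$. By Brownian scaling, $J_{1/(4v^3)}$ is distributed as $4s_0$ times the maximum of two independent variables with distribution function $F(s_0,\cdot)$. Hence
\[
\cA(v)=2\int_0^\infty e^{4s_0x}F(s_0,x)F_x(s_0,x)\,dx .
\]
Put $f=e^{2sx-2s^3/3}F$ and $\tilde f=e^{2sx-2s^3/3}F_x$. Both functions satisfy $f_s+\frac12f_{xx}=2xf$. At the boundary, $f(s,0)=0$ and $f_x(s,0)=\tilde f(s,0)=\chi(s)$. Define
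\[
I(t)=\int_0^\infty f(s_0+t,x)\,\tilde f(s_0-t,x)\,dx,\qquad\text{so that}\qquad\cA(v)=2e^{4s_0^3/3}I(0).
\]
Differentiating, using the equation and integrating by parts, we find
\[
I'(t)=\frac12\int_0^\infty\big(f\tilde f_{xx}-f_{xx}\tilde f\big)\,dx=\frac12\chi(s_0+t)\chi(s_0-t),
\]
where $f$ is evaluated at $s_0+t$ and $\tilde f$ at $s_0-t$. Furthermore,
\[
0\le I(t)\le e^{-4s_0^3/3-4s_0t^2}\int_0^\infty e^{4s_0x}F_x(s_0-t,x)\,dx .
\]
For $t\le-1$ the last integral is bounded, because the law $F(s_0-t,\cdot)$ is stochastically dominated by an exponential law with rate $4s_0+4$. So $I(t)\to0$ as $t\to-\infty$, and therefore $I(0)=\frac14(\chi*\chi)(2s_0)$.

The function $1/\Ai$ and its derivatives decay faster than exponentially along the imaginary axis. Hence \eqref{eq:gro} and the convolution theorem give
\[
(\chi*\chi)(2s_0)=\frac1\pi\int_{-\infty}^\infty\frac{e^{-2^{4/3}is_0\omega}}{\Ai(i\omega)^2}\,d\omega .
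\]
Since $2^{4/3}s_0=v$ and $4s_0^3/3=v^3/12$, this proves \eqref{eq:airy}.\hfill$\square$

\end{document}
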